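# Exact finite-time corrections to local roughness distributions in a KPZ growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the leading corrections to the local roughness distribution (LRD) of the single-step model, which belongs to the Kardar-Parisi-Zhang (KPZ) class, for growth on a flat substrate in $1+1$ dimensions. We prove that the slopes in a box of size $r$ are independent up to a uniform pair correlation $\kappa_t\simeq(\mu/3)t^{-2/3}$, where $\mu$ is the mean of the GOE Tracy-Widom distribution. The error is $O(r^2t^{-4/3})$ for all $r$ up to a fraction of the correlation length. This gives the generating function of the LRD with explicit corrections of orders $1/r$ and $rt^{-2/3}$. The variation coefficient, skewness and kurtosis have maxima at $r\sim t^{1/3}$. The maxima approach their universal values as $t^{-1/3}$, with amplitudes in closed form. Extrapolation exponents that were previously fitted to simulation data are thus obtained exactly in this model. At fixed box size, the correction is of order $t^{-2/3}$, not $1/t$ as used in earlier extrapolations.

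## I. Introduction

The universality class of a growing interface may be identified from distributions as well as from scaling exponents. The distribution of the squared roughness was calculated for one-dimensional steady states with periodic boundaries [1] and later for a window inside a large system [2]. The second version, the LRD, can be sampled from a few images. It was computed in the growth regime of models in the KPZ class [3,4] and compared with data for thin films [5,6] and turbulent liquid crystals [7]. In $1+1$ dimensions it agrees with the Brownian result of Ref. [2] when the box size $r$ is much larger than the lattice constant and much smaller than the correlation length $\xi\sim t^{2/3}$.

These two conditions are hard to meet together. Aarão Reis [8] showed that the variation coefficient $C$ and the skewness $S$ have plateaus in $r$ whose heights drift slowly in time. He extrapolated their maxima in $t^{-\lambda_C}$ and $t^{-\lambda_S}$, with fitted exponents $\lambda_C=0.35$ and $\lambda_S=0.25$ for the restricted solid-on-solid (RSOS) model. Carrasco and Oliveira [9] instead extrapolated in $1/t$ at fixed $r$. Their estimates for the RSOS and single-step models were close to the values of Ref. [2], but did not contain them within the error bars.

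Rigorous works do not decide between these procedures. Quastel and Remenik [10] proved that the scaling limit of the flat interface is locally Brownian, and suggested expanding their formula in the window size. Absolute continuity with respect to Brownian motion was proved later [11,12]. These results take $t\to\infty$ first, so the lattice plays no role in them. Finite-time corrections are known for the height at one point [13], and the $t^{-2/3}$ correction to the growth velocity goes back to Krug and Meakin [14]. To our knowledge, the corrections to a KPZ LRD have not been derived.

Here we derive them for the single-step model, with error bounds that are uniform in the box size. A lattice term of order $1/r$ competes with a term of order $r/\xi$, and their balance gives $\lambda_C=\lambda_S=1/3$.

Section II defines the model and lists the known results that we use. Section III states our results, obtains the LRD from the distribution of the slopes, and compares it with earlier simulations. The expansion of the slope distribution is proved in Sec. IV. Section V concludes.

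## II. Model and basic quantities

### A. Single-step model

The heights $h(x,t)$, $x\in\mathbb Z$, start from $h(x,0)=x \bmod 2$. Each column attempts to grow at unit rate. The attempt $h\to h+2$ is accepted if both neighbors are higher.

A box contains the $r=n+1$ columns $x_0,\dots,x_0+n$. To represent a gliding box, we take $x_0=0$ or $1$ with equal probabilities. The slopes are $\sigma_i=h(x_0+i)-h(x_0+i-1)=\pm1$, and $P_t(\sigma)$ is their joint distribution. It is invariant under translations and under $(\sigma_1,\dots,\sigma_n)\to(-\sigma_n,\dots,-\sigma_1)$. Hence $\langle\sigma_i\rangle=\langle\sigma_1\sigma_2\sigma_3\rangle=0$.

The growth velocity $v=d\langle h\rangle/dt$ is twice the density of local minima, so
$$\kappa_t\equiv\langle\sigma_1\sigma_2\rangle=1-2v(t).\tag{1}$$

### B. Local roughness

The squared local roughness is the variance of the $r$ heights in the box:
$$w_2=\sum_{k,l=1}^nW_{kl}\sigma_k\sigma_l,\qquad W_{kl}=W_{lk}=\frac kr\Big(1-\frac lr\Big)\quad(k\le l).\tag{2}$$
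In terms of its cumulants $c_m$, we define $C=c_2^{1/2}/c_1$, $S=c_3/c_2^{3/2}$ and the kurtosis $Q=c_4/c_2^2$.

We also define $e_l(\sigma)$ by $\prod_i(1+\zeta\sigma_i)=\sum_le_l\zeta^l$, so that $e_2=\sum_{i<j}\sigma_i\sigma_j$, and we set
$$\Omega=\max_{0\le i\le n}|h(x_0+i)-h(x_0)|,\quad Y=\sqrt n+\Omega,\quad \varepsilon=t^{-1/3},\quad\delta=\varepsilon\sqrt n .$$
The letters $K$ and $c$ denote positive constants, independent of $t$, $n$ and the configuration, which may change from line to line. The coefficient of $z^k$ in $F$ is written $[z^k]F$.

### C. Results taken from previous works

The down steps of the interface perform the totally asymmetric exclusion process with initial positions $x_k(0)=-2k$. The following formula was found by Sasamoto [15] and proved in Theorems 2.1 and 2.2 of Ref. [16]. For a finite set of labels $k$, the probability that all $x_k(t)\ge a_k$ is the Fredholm determinant $\det(1-\mathcal K)$ on $\{(k,x):x<a_k\}$, where
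$$\mathcal K(k_1,x_1;k_2,x_2)=-\binom{x_1-x_2-1}{k_2-k_1-1}+[u^{x_1+k_1+k_2}]\,(1-u)^{x_2+k_1+k_2}e^{-t(1-2u)}.\tag{3}$$
The binomial is zero unless $x_1>x_2$ and $k_2>k_1$.

The GOE Tracy-Widom distribution is $F_1(s)=\det[1-\mathrm{Ai}(u+u'+s)]$ on $L^2(0,\infty)$ [17]. Its mean is $\mu=-1.20653\ldots$ [18].

We also use the Lindström-Gessel-Viennot (LGV) lemma [19], which writes a minor of a matrix of path weights as a sum over families of disjoint paths.

## III. Local roughness distributions in $1+1$ dimensions

### A. Results for the single-step model

There are constants $c_*>0$ and $r_0$ for which the following three statements hold.

**Slopes.** For every $m\ge0$ and all $1\le n\le c_*t^{2/3}$,
$$\sum_\sigma\Big(\frac Y{\sqrt n}\Big)^m\,\Big|P_t(\sigma)-2^{-n}\big[1+\kappa_te_2(\sigma)\big]\Big|\le K_m\,n^2t^{-4/3}.\tag{4}$$
Moreover,
$$\kappa_t=\big[\mu/3+o(1)\big]\,t^{-2/3}.\tag{5}$$

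**Generating function.** Let $r_0\le r\le c_*t^{2/3}$, $E=r^{-2}+r^2t^{-4/3}$ and $q=\sqrt{2s}$. Uniformly for $s\ge0$ in a bounded interval,
$$\big\langle e^{-sw_2/r}\big\rangle=\sqrt{\frac q{\sinh q}}\,\Big[1-\frac{U(q)}r-\kappa_t\,r\,V(q)\Big]+O(E),\tag{6}$$
$$U=\frac{q^2}{16}\Big(1+\frac3{2\sinh^2q}-\frac{3\coth q}{2q}\Big),\qquad V=\frac12-\frac{\tanh(q/2)}q .$$
The prefactor is the window distribution of Ref. [2].

**Amplitude ratios.** In the same range of $r$, each ratio $X=C,S,Q$ satisfies
$$X(r,t)=X_\infty\Big[1-\frac{\beta_X}r+\alpha_X\kappa_tr+O(E)\Big].\tag{7}$$
As $t\to\infty$, its maximum over this range is attained at $r=[R_X+o(1)]\,t^{1/3}$, and
$$\frac{X_{\max}(t)}{X_\infty}=1-2\sqrt{\alpha_X\beta_X|\kappa_t|}+O(t^{-2/3})=1-[A_X+o(1)]\,t^{-1/3}.\tag{8}$$
Here $R_X=\sqrt{3\beta_X/(\alpha_X|\mu|)}$ and $A_X=2\sqrt{\alpha_X\beta_X|\mu|/3}$. The constants are:

| $X$ | $X_\infty$ | $\beta_X$ | $\alpha_X$ | $R_X$ | $A_X$ |
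|---|---|---|---|---|---|
| $C$ | $2/\sqrt5$ | $3/2$ | $1/4$ | 3.86 | 0.777 |
| $S$ | $8\sqrt5/7$ | $9/4$ | $9/64$ | 6.31 | 0.713 |
| $Q$ | $72/7$ | $6$ | $11/48$ | 8.07 | 1.487 |

### B. Scaling in the box size

We now obtain Eqs. (6)–(8) from Eqs. (4) and (5). Since $w_2\le\Omega^2$, Eq. (4) lets us compute $\langle e^{-sw_2/r}\rangle$ for $s\ge0$, and every moment of $w_2/r$, with the weight $2^{-n}(1+\kappa_te_2)$. The error is $O(r^2t^{-4/3})$.

Let $B_k$ be a standard Brownian bridge at the points $k/r$. Its covariance is $W$, and $B^*=\max_k|B_k|$ satisfies ${\rm Prob}(B^*>u)\le2e^{-2u^2}$. Put $Z_k=qB_k/\sqrt r$. Then $e^{-sw_2/r}$ is the average of $\exp(i\sum_k\sigma_kZ_k)$ over the bridge. Summing over $\sigma$ with the above weight leaves the bridge average of
$$\prod_k\cos Z_k\,\Big[1-\kappa_t\sum_{k<l}\tan Z_k\tan Z_l\Big].$$

Let $s$ be real, nonnegative and bounded, or complex with $|s|\le1$. In the first case, all sines and cosines are bounded by 1. In the second, a product of them over $k$ is bounded by $e^{B^{*2}}$. In both cases the event $B^*>r^{1/4}$ contributes $O(r^{-2})$. On its complement, Taylor expansion gives
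$$e^{-\frac12\sum Z_k^2}\Big[1-\frac1{12}\sum_kZ_k^4-\frac{\kappa_t}2\Big(\sum_kZ_k\Big)^2+O\big((1+B^*)^8(r^{-2}+|\kappa_t|)\big)\Big].$$

The remaining integrals are Gaussian. The matrix $W^{-1}/r$ is tridiagonal, with entries $2$ and $-1$. Define $\vartheta$ by $2\cosh\vartheta=2+q^2/r^2$. The exponential factor has average
$$(r\sinh\vartheta/\sinh r\vartheta)^{1/2}=(q/\sinh q)^{1/2}+O(r^{-2}).$$
It changes the covariance of $B_k$ and $B_l$, for $k\le l$, into
$$\frac{\sinh k\vartheta\,\sinh(r-l)\vartheta}{r\sinh\vartheta\,\sinh r\vartheta}=G\Big(\frac kr,\frac lr\Big)+O(r^{-2}),\qquad G(u,u')=\frac{\sinh qu\,\sinh q(1-u')}{q\sinh q},$$
with $G$ extended symmetrically. The two correction terms are then Riemann sums for
$$\frac{q^4}{4}\int_0^1G(u,u)^2du=U,\qquad\frac{q^2}2\int_0^1\!\!\int_0^1G\,du\,du'=V .$$
Since $|\kappa_t|=O(E)$, this proves Eq. (6).

The expansion with the weight $2^{-n}(1+\kappa_te_2)$ is uniform for $|s|\le1$. By Cauchy's formula, it may be differentiated at $s=0$ to give the moments. The required series are
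$$\tfrac12\ln\frac{\sinh q}q=\frac s6-\frac{s^2}{90}+\frac{4s^3}{2835}-\frac{s^4}{4725}+\cdots,$$
$$U=\frac{s^2}{30}-\frac{s^3}{105}+\frac{4s^4}{1575}+\cdots,\qquad V=\frac s{12}-\frac{s^2}{60}+\frac{17s^3}{5040}-\frac{31s^4}{45360}+\cdots .$$
Up to relative errors $O(E)$, they give
$$c_1=\frac r6\Big(1+\frac{\kappa_tr}2\Big),\qquad c_2=\frac{r^2}{45}\Big(1-\frac3r+\frac{3\kappa_tr}2\Big),$$
$$c_3=\frac{8r^3}{945}\Big(1-\frac{27}{4r}+\frac{153\kappa_tr}{64}\Big),\qquad c_4=\frac{8r^4}{1575}\Big(1-\frac{12}r+\frac{155\kappa_tr}{48}\Big).$$
Taking ratios gives Eq. (7).

At long times $\kappa_t<0$, so both corrections in Eq. (7) are negative. For $r_0$ large and $c_*$ small, the error term is less than half of $\beta_X/r+\alpha_X|\kappa_t|r$. The maximum therefore occurs at $r$ of order $t^{1/3}$, where $E=O(t^{-2/3})$. Minimizing that sum gives Eq. (8).

### C. Comparison with numerical works

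The exponent $1/3$ is close to the fit $\lambda_C=0.35$ of Ref. [8] and larger than the fit $\lambda_S=0.25$. That work also found the plateau of $S$ at larger box sizes than the plateau of $C$. Here this shift is given by $R_S/R_C=\sqrt{8/3}$.

At $t=25600$, the leading terms of Eq. (8) are $C_{\max}=0.871$ and $S_{\max}=2.494$. The RSOS values of Ref. [8] are $0.87\pm0.01$ and $2.49\pm0.01$. The amplitudes depend on the model, so this close agreement is not a test of Eq. (8).

At fixed $r\ge r_0$, the same calculation gives
$$X(r,t)=X(r,\infty)+X_\infty[\alpha_Xr+O(1)]\,\kappa_t+O(t^{-4/3}).$$
The correct extrapolation variable is thus $t^{-2/3}$. A linear extrapolation in $1/t$ leaves part of this negative correction in place. Ref. [9] reported $1/C=1.15(2)$, $S=2.44(4)$ and $Q=9.5(4)$, while the limits are $1.118$, $2.556$ and $10.29$. All three deviations have the sign predicted by Eq. (7), although we have not reanalyzed those data.

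## IV. Distribution of the slopes in a box

This section proves Eqs. (4) and (5). We first find an exact formula for the probability of a height profile. We then expand it in powers of $\delta$ and show that, through order $\delta^3$, only five numbers independent of $n$ appear. These numbers are identified in boxes with two and three slopes.

### A. Exact probability of a profile

The rewriting of Eq. (3) in terms of hitting probabilities follows the method of Refs. [10,20,21]. Signed ensembles of nonintersecting paths were introduced for this model in Refs. [15,16]. We take $x_0=0$. For $x_0=1$, only the parity of the heights changes.

Consider points $p=(x,u)$ with $u\equiv x \pmod 2$, and call $(u-x)/2$ the level of $p$. Let $T(p,p')$ be the probability that a simple symmetric walk, moving to the right from $p$, visits $p'$. Define
$$\zeta=\frac{1-z}{1+z},\qquad\Theta=e^{-t\zeta},\qquad M(x,u;x',u')=[z^{(u+u'+x'-x)/2}]\Big(\frac{1+z}2\Big)^{x'-x}\Theta .$$
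Directly from this definition, $M$ equals its average over the two points $(x+1,u\pm1)$ in the first argument. It also equals its average over $(x'-1,u'\pm1)$ in the second.

Let $g(x)\equiv x\pmod2$ be any function on $\{0,\dots,n\}$. Let $H_g(u,u')$ be the probability that a walk from $(0,u)$ ends at $(n,u')$ and is strictly below $g$ at some column. With $M_n(u',u)=M(n,u';0,u)$, we claim that
$${\rm Prob}(h\ge g)=\det(1-H_gM_n).\tag{9}$$
This determinant reduces to a finite one, because $H_g$ vanishes if either argument is large and $M_n$ vanishes if $u+u'<n$.

To prove Eq. (9), identify particle $k$ with the down step leaving level $k$. This step starts at column $x_k+1$. The substitution $u=z/(1+z)$ turns the second term of Eq. (3) into $[z^{x_1+k_1+k_2}](1+z)^{x_1-x_2-1}\Theta$. The binomial counts the walks joining the two steps. After transposition and conjugation by $2^x$, the kernel between down steps $\tau$ and $\tau'$ is therefore
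$$\tfrac12(M-T)(\tau_+,\tau'_-),$$
where $\tau_-$ and $\tau_+$ are the start and the end of $\tau$.

The condition $h(x)\ge g(x)$ says that the step leaving level $k_x=[g(x)-x]/2$ starts at a column $\ge x$. The determinant is taken over the set $\mathcal E$ of steps that violate one of these conditions.

Let $k^*=\max_xk_x$ and $\ell>2|k^*|$. If $\tau'$ starts to the left of column $-\ell$, then $M(\tau_+,\tau'_-)=0$ for all $\tau\in\mathcal E$, since the power of $z$ is negative. If $\tau'$ is also the leftmost step of a principal minor, its whole column vanishes. We may thus remove all such steps from $\mathcal E$.

Define the matrices
$$T_{\rm in}(u,\tau)=T((-\ell,u),\tau_-),\qquad T_{\rm out}(\tau,u')=\tfrac12T(\tau_+,(n,u')),$$
$$T_{\mathcal E}(\tau,\tau')=\tfrac12T(\tau_+,\tau'_-),\qquad M'(u',u)=M(n,u';-\ell,u).$$
The matrix $T_{\mathcal E}$ is nilpotent. By the averaging properties of $M$, the determinant is
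$$\det(1+T_{\mathcal E}-T_{\rm out}M'T_{\rm in})=\det(1-M'H'),\qquad H'=T_{\rm in}(1+T_{\mathcal E})^{-1}T_{\rm out}.$$
In the geometric series for $H'$, a walk that uses $j\ge1$ steps of $\mathcal E$ is counted $\sum_{i\ge1}(-1)^{i-1}\binom ji=1$ times. So $H'$ is the weight of the walks that use a step of $\mathcal E$.

For a walk starting at level $\ge k^*$, using such a step is equivalent to going below $g$. Either event forces the final level to be less than $k^*$. Other starting points do not contribute, because $M'$ vanishes when both levels are less than $k^*$. Averaging $M'$ from column $-\ell$ to column $0$ now gives Eq. (9).

Next, fix a profile $\omega=(\omega_0,\dots,\omega_n)$. Write $H_g=T-J_g$, where $T$ connects columns $0$ and $n$ and $J_g$ is the weight of the walks staying at or above $g$. Consider all $g$ with $g(x)\in\{\omega_x,\omega_x+2\}$.

By the Laplace and Cauchy-Binet expansions, Eq. (9) is a linear combination of minors of $J_g$, with coefficients independent of $g$. By the LGV lemma, it is a weighted sum over families of disjoint walks staying at or above $g$.

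Apply inclusion-exclusion over the two values of each $g(x)$. The left side becomes ${\rm Prob}(h=\omega)$. The right side retains the families whose lowest walk is $\omega$. These are exactly the families that contribute to the term linear in $\lambda$ when $J_g$ is replaced by $J_{\omega+2}+\lambda2^{-n}|\omega_0\rangle\langle\omega_n|$, that is, when $\omega$ is added as an isolated path. Hence
$${\rm Prob}(h=\omega)=\partial_\lambda\det\Big[1-\big(H_{\omega+2}-\lambda2^{-n}|\omega_0\rangle\langle\omega_n|\big)M_n\Big].\tag{10}$$

Put $a=\omega_0$. The walks in $H_{\omega+2}$ are of two types: all walks starting at a height $\le a$, and the set $\Gamma$ of walks that start at $a+2j$, with $j\ge1$, and touch $\omega$. If $\gamma\in\Gamma$ or $\gamma=\omega$ ends at $a+d$, then $|d|\le n$. We associate with it the functions
$$f_\gamma=(1+\zeta)^{(n+d)/2}(1-\zeta)^{(n-d)/2},\qquad\phi_\gamma=z^{-j},$$
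with $\phi_\omega=1$. Note that $f_\omega=\sum_le_l\zeta^l$. Define
$$I[f]=\oint_{|z|<1}z^{-a}\,\Theta\,f\,\frac{dz}{2\pi iz},\qquad A_{ii'}=I[z^{i+i'}]\quad(i,i'\ge0).$$
Then $M_n(\gamma_n,\gamma'_0)=I[f_\gamma\phi_{\gamma'}]$, and $\det(1-A)={\rm Prob}[h(0)>a]>0$. Finally, define the bordered determinants
$$D_k[f_1,\dots,f_k;\phi_1,\dots,\phi_k]=\det\begin{pmatrix}1-A&-I[z^i\phi_{l'}]\\ I[f_lz^{i'}]&I[f_l\phi_{l'}]\end{pmatrix},\qquad 1\le l,l'\le k .$$
They are multilinear and alternating in the $f$'s and in the $\phi$'s.

In Eq. (10), the walks of the first type produce $1-A$. Each of the others is a rank-one perturbation. Expanding in these perturbations and using the Schur complement formula gives
$$2^n{\rm Prob}(h=\omega)=\sum_{k\ge0}\frac{(-2^{-n})^k}{k!}\sum_{\gamma^1,\dots,\gamma^k\in\Gamma}D_{k+1}[f_\omega,f_{\gamma^1},\dots,f_{\gamma^k};1,\phi_{\gamma^1},\dots,\phi_{\gamma^k}].\tag{11}$$

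### B. Bounds on the determinants

From now on $t$ is large. Set
$$y=\varepsilon(a-t/2),\quad\Lambda=1+\max(y,0),\quad\rho=\varepsilon/\Lambda,\quad\eta=\varepsilon\sqrt\Lambda,\quad N=\min(1,e^y).$$
We integrate on the circle $z=e^{-\rho+i\theta}$, $|\theta|\le\pi$. On it,
$${\rm Re}\,\zeta=\tfrac12(1+|\zeta|^2)\tanh\rho,\qquad|\zeta|\ge c(\rho+|\theta|).$$
Since $\tanh\rho\ge\rho-\rho^3/3$ and $t\rho=\eta^{-2}$,
$$|z^{-a}\Theta|\le KN\,e^{-|\zeta|^2/3\eta^2}.\tag{12}$$
With the norm $\|f\|=\max|f|\,e^{-|\zeta|^2/8\eta^2}$ on the circle, it follows that
$$|I[f\phi]|\le KN\eta\,\|f\|\|\phi\|,\qquad|I[fz^i]|\le KN\eta\,\|f\|\,e^{-i\rho}.\tag{13}$$

For $\zeta=\varepsilon u$, we have $z^{-a}\Theta\to e^{u^3/3+2yu}$. By Eq. (12) and dominated convergence,
$$\varepsilon^{-l-1}I[\zeta^lz^i]-2(-1)^l\mathrm{Ai}^{(l)}(2\varepsilon i-2y)\to0,\tag{14}$$
uniformly for bounded $y$ and $\varepsilon i$.

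The matrix $A$ is real and symmetric. Its entries are $m(a-i-i')$, where $m(k)=[z^k]\Theta$. Since $|\Theta|\le1$ in the unit disk, this Hankel matrix has norm at most 1. For any matrix $Z$ with trace norm $\|Z\|_1$, we then have
$$|\det(1-A-Z)|\le\exp\big(-{\rm tr}A-\tfrac14{\rm tr}A^2+4\|Z\|_1\big).\tag{15}$$
To see this, let $F=\exp(-A-A^2/4)$. The inequality $1-u\le e^{-u-u^2/4}$ on $[-1,1]$ shows that $F^{-1}(1-A)$ is a contraction. Also $\|F^{-1}\|\le e^{5/4}<4$. Hadamard's inequality for $F^{-1}(1-A-Z)$, in a basis of right singular vectors of $F^{-1}Z$, gives Eq. (15).

Now ${\rm tr}A=I[1/(1-z^2)]$ and $|1-z^2|^{-1}\le|\zeta|+|\zeta|^{-1}$. Equation (12) gives
$$|{\rm tr}A|\le K(1+\varepsilon^2\Lambda+\ln\Lambda).$$
Equation (14) gives $\sum_{k\le t/2}m(k)^2\ge c\varepsilon$. Hence, for $y\ge0$,
$${\rm tr}A^2=\sum_{k\le a}(a-k+1)\,m(k)^2\ge cy .$$
Thus $\exp(-{\rm tr}A-\frac14{\rm tr}A^2)\le Ke^{-c\Lambda}$ for all $a$.

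To bound $D_k$, normalize all $f_l$ and $\phi_l$ to unit norm. Multiply the last $k$ rows and the last $k$ columns by $[\rho/(\sqrt k\,N\eta^2)]^{1/2}$. By Eq. (13), each border vector now has Euclidean norm at most $K$, and the corner entries are at most $K/\sqrt k$. The matrix is therefore $1-(A\oplus0)-Z$ with $\|Z\|_1\le Kk$. Using Eq. (15) and $\eta^2/\rho=\varepsilon\Lambda^2$, we obtain for all $a$ and all $k\ge1$
$$|D_k|\le Ke^{-c|y|}\big(K\sqrt k\,\varepsilon\Lambda^2\big)^k\prod_l\|f_l\|\|\phi_l\| .\tag{16}$$
Below, fixed powers of $\Lambda$ are absorbed into $e^{-c|y|}$. The case $n=0$ of Eq. (11) gives
$${\rm Prob}[h(x_0)=a]=D_1[1;1]\le K\varepsilon e^{-c|y|}.\tag{17}$$

### C. Expansion for a given profile

Assume that $\varepsilon\Lambda Y\le c_0$, with $c_0$ a small constant. In particular $\eta Y\le c_0$.

For all complex $\zeta$, we have $|f_\gamma|\le\exp(|d||\zeta|+n|\zeta|^2/2)$. By Cauchy's estimate, the coefficient of $\zeta^l$ in $f_\gamma$ is at most $K(\sqrt n+|d|)^l$. For $l\le4$, the Taylor remainder that begins with $\zeta^l$ has norm at most
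$$K\big[\eta(\sqrt n+|d|)\big]^l\,e^{K\eta^2d^2}.$$
The coefficient of $\zeta$ is $d$.

Put $\psi=z^{-1}-1$, so that $|\psi|\le K|\zeta|$. Summing geometric series gives
$$\|z^{-j}-1\|\le Kj\eta\,e^{j\rho},\qquad\|z^{-j}-1-j\psi\|\le K(j\eta)^2e^{j\rho}.$$

For $\gamma\in\Gamma$, let $Y_\gamma=Y+\max_x|\gamma_x-\gamma_0|$. Since $\gamma$ touches $\omega$, we have $2j\le Y_\gamma$ and $|d|\le2Y_\gamma$. A given sequence of steps thus allows at most $Y_\gamma$ values of $j$. The Gaussian tail of the maximum of a simple random walk then gives, for small $c_0$,
$$\sum_{\gamma\in\Gamma}2^{-n}\,Y_\gamma^m\,e^{K\eta^2Y_\gamma^2}\le K_mY^{m+1}.\tag{18}$$

Because $D_{k+1}$ is alternating, we may replace $f_\gamma$ by $f_\gamma-f_\omega$ and $\phi_\gamma$ by $\phi_\gamma-1$ in Eq. (11). Each difference has norm at most $K\eta Y_\gamma e^{K\eta^2Y_\gamma^2}$. By Eqs. (16) and (18), the $k$th term of Eq. (11) is bounded by
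$$K\varepsilon e^{-c|y|}\,\frac{(k+1)^{(k+1)/2}}{k!}\,\big[K(\varepsilon\Lambda Y)^3\big]^k .$$
The terms with $k\ge2$ therefore sum to $O(\varepsilon(\varepsilon Y)^6e^{-c|y|})$.

In the term $k=0$, expand $f_\omega$ through $\zeta^3$. In the term $k=1$, make the replacements
$$f_\omega\to1,\qquad f_\gamma-f_\omega\to(\gamma_n-\omega_n)\zeta,\qquad\phi_\gamma-1\to j\psi .$$
Each replacement has an error with one more factor of $\eta Y_\gamma$. We obtain
$$2^n{\rm Prob}(h=\omega)=\sum_{l=0}^3e_l(\sigma)\,D_1[\zeta^l;1]-b(\sigma)\,D_2[1,\zeta;1,\psi]+O\big(\varepsilon(\varepsilon Y)^4e^{-c|y|}\big),\tag{19}$$
where
$$b(\sigma)=2^{-n}\sum_{\gamma\in\Gamma}j\,(\gamma_n-\omega_n),\qquad|b|\le KY^3 .$$

The determinants in Eq. (19) depend only on $a$ and $t$. By Eq. (16), they satisfy, for all $a$,
$$|D_1[\zeta^l;1]|\le K\varepsilon^{l+1}e^{-c|y|},\qquad|D_2[1,\zeta;1,\psi]|\le K\varepsilon^4e^{-c|y|}.\tag{20}$$
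In particular, whenever $\varepsilon\Lambda Y\le c_0$,
$${\rm Prob}(h=\omega)\le K2^{-n}\varepsilon e^{-c|y|}.\tag{21}$$

### D. Sum over the heights

Let $\delta$ be small and $L=\delta^{-1/4}$. Call a profile regular if $\Lambda\le L$ and $\Omega\le L\sqrt n$. Regular profiles satisfy the assumption of Sec. IV C, since $\varepsilon\Lambda Y\le2\delta^{1/2}$.

By Eq. (17), ${\rm Prob}(\Lambda>L)\le Ke^{-cL}$. If $\Lambda\le L$ but $\Omega>L\sqrt n$, cut the profile at the first column where it differs from $a$ by more than $L\sqrt n$. Equation (21) applies to the shorter box. Summing it over $a$ and over the cut profiles gives at most $K$ times the probability that a simple random walk leaves $[-L\sqrt n,L\sqrt n]$ within $n$ steps. Hence
$${\rm Prob}(\text{not regular})\le Ke^{-cL}.\tag{22}$$

We also need moments of $\Omega$. For $1\le k\le n$, cover the box by $k$ boxes of $\lceil n/k\rceil$ steps and apply Eq. (22) to each. This gives
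$${\rm Prob}\big(\Omega>Kk^{5/8}L\sqrt n\big)\le Kk\,e^{-ck^{1/8}L}.$$
The bound is trivial for $k>n$, because $\Omega\le n$. Thus $\langle(Y/\sqrt n)^m\rangle\le K_mL^m$. By the Cauchy-Schwarz inequality and Eq. (22), the irregular profiles contribute $O(\delta^4)$ to any such moment.

Averaging over $x_0$ amounts to summing over all integers $a$ with weight $1/2$. Define
$$\Psi_l=\tfrac12\sum_{a\in\mathbb Z}D_1[\zeta^l;1],\qquad\Psi_*=\tfrac12\sum_{a\in\mathbb Z}D_2[1,\zeta;1,\psi].$$
Sum Eq. (19) over the regular profiles. By Eq. (20) and the Gaussian tail of $\Omega$ under the uniform weight $2^{-n}$, extending its explicit terms to all profiles costs $O(e^{-cL})$. Therefore
$$\sum_\sigma\Big(\frac Y{\sqrt n}\Big)^m\,\Big|P_t(\sigma)-2^{-n}\Big[\sum_{l=0}^3\Psi_le_l-\Psi_*b\Big]\Big|\le K_m\delta^4 .\tag{23}$$

### E. Identification of the coefficients

The five coefficients in Eq. (23) do not depend on $n$. For $n=2$, listing the walks in $\Gamma$ gives $b=-1/2$ for $\sigma=(+,+)$, $b=1/2$ for $\sigma=(+,-)$, and $b=0$ otherwise. That is,
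$$b=-(\sigma_2+\sigma_1\sigma_2)/4 .$$
The exact distribution for $n=2$ is $(1+\kappa_t\sigma_1\sigma_2)/4$. Comparing the coefficients of $1$, $\sigma_1$, $\sigma_2$ and $\sigma_1\sigma_2$ shows that $\Psi_0-1$, $\Psi_1$, $\Psi_*$ and $\Psi_2-\kappa_t$ are all $O(\varepsilon^4)$. For $n=3$, the identity $\langle\sigma_1\sigma_2\sigma_3\rangle=0$ then gives $\Psi_3=O(\varepsilon^4)$.

For general $n$, these errors multiply functions bounded by $KY^3$, and $\varepsilon^4n^{3/2}\le\delta^4$. This proves Eq. (4).

It remains to prove Eq. (5). Expand $\det(1-A)$ and $\varepsilon^{-3}D_1[\zeta^2;1]$ in their Fredholm series. For bounded $y$, Eq. (13) and Hadamard's inequality give summable bounds on the terms, and Eq. (14) gives their limits. Both quantities therefore converge locally uniformly in $y$.

For the second quantity, Eq. (20) allows us to pass to the limit in the sum over $a$. So $\varepsilon^{-2}\Psi_2$ converges, and $t^{2/3}\kappa_t$ has a limit $\kappa_*$. Integrating Eq. (1),
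$$\langle h\rangle=t/2-\tfrac32\kappa_*t^{1/3}+o(t^{1/3}).$$
For the first quantity, the limit is $F_1(-2y)$, as known from Refs. [15,17]. With the tail bound (17), this gives
$$\langle h\rangle=t/2-\tfrac12\mu\,t^{1/3}+o(t^{1/3}).$$
Hence $\kappa_*=\mu/3$, which completes the proof.

## V. Conclusion

We obtained the leading size and time corrections to the LRD of the flat single-step model in $1+1$ dimensions. The time correction is controlled by one number, $\kappa_t=1-2v(t)$, which can be measured from the growth velocity.

The plateaus of $C$, $S$ and $Q$ are broad maxima located at $r\sim\sqrt\xi$. Their heights converge as $t^{-1/3}$. This establishes, for a solvable model, the power-law extrapolation proposed in Ref. [8], and determines its exponents and amplitudes. Dividing $X_{\max}$ by $1-2\sqrt{\alpha_X\beta_X|\kappa_t|}$ reduces the error to $O(t^{-2/3})$ with no fitting parameter.

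We expect the function $V$ and the exponent $1/3$ to hold in other one-dimensional KPZ models whose lattice correction is negative and of order $1/r$. This is a conjecture, since our proof relies on Eq. (3). The RSOS model and the case of $2+1$ dimensions remain open.
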